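\documentclass{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title{Exact anomalous fluxes from geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate the covariant anomaly equations on an arbitrary stationary background with a
bifurcate Killing horizon, in any even dimension. In every stationary state that is regular at the
bifurcation surface, the total fluxes of charge, heat and, given axial symmetry, angular momentum are
fixed exactly by the anomaly polynomial. No derivative expansion and no assumption on the direction
of the current are needed. In four dimensions this gives the chiral magnetic and chiral vortical
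fluxes to all orders in magnetic field, vorticity and curvature. The same formula applies to an
infinite tower of zilch-type currents of a Weyl fermion, where it yields all moments of the
Fermi--Dirac distribution.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum field theory with chiral fermions violates some of its classical conservation laws when it
is coupled to external gauge fields and gravity. In four dimensions, with $U(1)$ symmetries labelled
by $a$, the covariant currents \cite{BZ} obey
\begin{align}
\nabla_\mu J^\mu_a&=-\frac{d_{abc}}{32\pi^2}\epsilon^{\mu\nu\rho\sigma}F^b_{\mu\nu}F^c_{\rho\sigma}
-\frac{b_a}{768\pi^2}\epsilon^{\mu\nu\rho\sigma}R^\alpha{}_{\beta\mu\nu}R^\beta{}_{\alpha\rho\sigma}\,,
\label{anJ}\\
\nabla_\mu T^{\mu\nu}&=F^{a\,\nu\mu}J_{a\mu}
-\frac{b_a}{384\pi^2}\epsilon^{\rho\sigma\alpha\beta}
\nabla_\mu\big(F^a_{\rho\sigma}R^{\nu\mu}{}_{\alpha\beta}\big)\,.
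\label{anT}
\end{align}
A right-handed fermion of unit charge has $d=b=1$. The same coefficients govern the equilibrium
currents along a magnetic field $\vec B$ or an angular velocity $\vec\Omega$ \cite{Vilenkin,SS,LMP},
\begin{align}
\vec\jmath_a&=\frac{d_{abc}\mu^b}{4\pi^2}\vec B^c
+\Big(\frac{d_{abc}\mu^b\mu^c}{4\pi^2}+\frac{b_aT^2}{12}\Big)\vec\Omega\,,\label{oldJ}\\
\vec\jmath_E&=\Big(\frac{d_{abc}\mu^b\mu^c}{8\pi^2}+\frac{b_aT^2}{24}\Big)\vec B^a
+\Big(\frac{d_{abc}\mu^a\mu^b\mu^c}{6\pi^2}+\frac{b_a\mu^aT^2}{6}\Big)\vec\Omega\,.\label{oldE}
\end{align}
These are the chiral magnetic effect (CME) and the chiral vortical effect (CVE), at first order in
derivatives.

One way to connect the two sets of equations is to integrate the anomaly outwards from a black hole
horizon. The idea goes back to derivations of the Hawking flux \cite{RW,BK}. Stone and Kim \cite{SK}
used it for the thermal CME and CVE, and Landsteiner, Morales-Tejera and Saura-Bastida \cite{LMS}
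obtained all of (\ref{oldJ}) and (\ref{oldE}) in this way. These calculations use special
backgrounds. For the CVE they work on the rotation axis, at first order in $\Omega$, and they take
the current to be parallel to the axis. As \cite{LMS} points out, the anomaly equation does not
imply this last property. At order $\Omega^3$ the outcome depends on the chosen metric \cite{SK}.
For Kerr--Newman type metrics, particular solutions of (\ref{anJ}) and the freedom of adding
conserved currents were analysed in \cite{Frolov}.

The most general results come from the hydrostatic partition function. Jensen, Loganayagam and Yarom
\cite{JLY1,JLY2,JLY3} determined its anomalous part in every even dimension and established the
replacement rule conjectured in \cite{LS}. Their argument assumes a finite screening length and a
derivative expansion, and it fixes the coefficients using infinitesimal fields. The full current
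also contains a non-anomalous part that depends on the theory. At third order in derivatives a
combination of transport coefficients was related to $b_a$ in \cite{PTZ}. For free fermions, curvature
and mass corrections have been computed directly \cite{FF,Larue}.

In this paper we show that the black hole method gives an exact result. We assume only the Ward
identities, stationarity, and boundedness of the currents at the bifurcation surface. The main
result, equation (\ref{main}), expresses the total flux through any surface surrounding the horizon
as the integral of an explicit local form. It holds at any coupling and for backgrounds of any strength
and shape. For the charge current this form is the anomalous current of \cite{JLY3}. What is new there is
that the flux receives no other contribution, whether or not a derivative expansion exists.
The formula also covers higher conserved currents. This answers, for a tower of fermionic currents,
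the question about zilches raised in \cite{LMS}.

Section 2 derives the general formula. Section 3 evaluates it for the CME and CVE in $3+1$
dimensions and removes the assumption on the direction of the current. Section 4 treats rotating black
holes and spacetimes with two horizons. Section 5 deals with the higher currents, and section 6
discusses the scope of the results.

\section{Integrating the anomaly on a general stationary geometry}

\subsection{Ward identities}

Let spacetime be oriented, of dimension $2n$ and signature $(-+\dots+)$. All gauge fields and the
metric are external and need not solve field equations. We collect the curvature two-forms in
$\cF=(F^a,R^\mu{}_\nu)$ and omit wedge symbols. The anomaly polynomial $P(\cF)$ has degree $n+1$ in
$\cF$ and is built from $F^a$ and $\tr R^{2l}$. The covariant Ward identities are
\cite{BZ,JLY2}
\begin{equation}
\nabla_\mu J^\mu_a=\cA_a\,,\qquad
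\nabla_\nu\big(T^{\nu\mu}+\cA^{\nu\mu}\big)=F^{a\,\mu\nu}J_{a\nu}\,,
\label{ward}
\end{equation}
where $T^{\mu\nu}$ is symmetric, $\cA_a\vol=-\partial P/\partial F^a$ and
$\cA^\nu{}_\mu\vol=-\partial P/\partial R^\mu{}_\nu$. We fix the sign of $P$ so that
\begin{equation}
P=\frac{d_{abc}}{24\pi^2}F^aF^bF^c+\frac{b_a}{192\pi^2}F^a\tr R^2
\label{P4}
\end{equation}
reproduces (\ref{anJ}) and (\ref{anT}) with $\epsilon^{0123}=1/\sqrt{-g}$.

A symmetry $X$ of the background consists of a Killing vector $\xi$ and functions $\mu_X^a$ with
$d\mu^a_X=-\iota_\xi F^a$. Set $m_X=(\mu^a_X,\nabla_\nu\xi^\mu)$. The Killing identity
$\nabla_\rho\nabla_\nu\xi^\mu=R^\mu{}_{\nu\rho\sigma}\xi^\sigma$ shows that both entries obey
\begin{equation}
Dm_X=-\iota_\xi\cF\,,
\label{moment}
\end{equation}
with $D$ the exterior covariant derivative. The current associated with $X$ is
\begin{equation}
N_X^\nu=\big(T^{\nu\mu}+\cA^{\nu\mu}\big)\xi_\mu+\mu^a_XJ^\nu_a\,.
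\label{NX}
\end{equation}
In its divergence the Lorentz force cancels against $J_a^\nu\partial_\nu\mu^a_X$, which leaves
\begin{equation}
(\nabla\cdot N_X)\,\vol=-m_X\cdot\frac{\partial P}{\partial\cF}\,.
\label{divN}
\end{equation}

Now let $K$ be a Killing vector that vanishes on a connected spacelike surface $\cH$ of codimension
two, the bifurcation surface. Its surface gravity is $\kappa=2\pi T\neq0$. The functions
$\mu^a\equiv\mu^a_K$ are constant on $\cH$, and we normalise them to vanish there. Thus $\mu^a$ is
the potential difference to the horizon, as in \cite{LMS}. We write $m=m_K$.

All currents can be treated together. Let $Q(\cF)$ be a polynomial in $F^a$ and $\tr R^{2l}$ of
degree $n+k$ in $\cF$, and expand
\begin{equation}
Q(\cF+\lambda m)=\sum_j\lambda^jQ_j\,.
\end{equation}
The coefficient $Q_j$ is a form of degree $2(n+k-j)$. We say that a current $N$ is of type $Q$ if
\begin{equation}
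(\nabla\cdot N)\,\vol=-Q_k\,.
\label{type}
\end{equation}
The charge current $J_a$ is of type $\partial P/\partial F^a$, with $k=0$. The current $N_K$, which is
minus the heat current, is of type $P$, with $k=1$. Higher $k$ will appear in section 5.

We make two assumptions on the state. It is \emph{stationary}, $\mathcal L_KN=0$. It is also
\emph{regular}: $N$ is smooth in the exterior and bounded near $\cH$ in a smooth frame.

\subsection{The anomaly as a total derivative}

Suppose that the orbits of $K$ in the exterior form a manifold. Forms on this orbit space are the
spacetime forms annihilated by $\iota_K$ and $\mathcal L_K$, which are called basic. An example is
\begin{equation}
\Psi=\iota_N\iota_K\vol\,.
\end{equation}
Its integral $\Phi(S)=\int_S\Psi$ is the flux of $N$ through $S$ per unit Killing time.

The Bianchi identity and (\ref{moment}) give $(d+\lambda\iota_K)Q(\cF+\lambda m)=0$. This is the
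standard closure property of equivariant characteristic forms \cite{BGV}. Order by order it reads
\begin{equation}
dQ_{j+1}=-\iota_KQ_j\,.
\label{descent}
\end{equation}
Stationarity, Cartan's formula and (\ref{type}) then imply
\begin{equation}
d\Psi=-d\,\iota_K\iota_N\vol=\iota_K\,d\,\iota_N\vol=-\iota_KQ_k=dQ_{k+1}\,.
\label{closed}
\end{equation}
So the total derivatives found in \cite{SK,LMS} occur on every stationary background.

The form $Q_{k+1}$ is not basic, and we correct it by an exact term. Choose a $K$-invariant one-form
$\theta$ with $\iota_K\theta=1$. Its field strength $\cG=d\theta$ is the gravitomagnetic field. For any
form write $\omega^\perp=\omega-\theta\,\iota_K\omega$. This projection respects products, so
$Q_j^\perp$ is $Q_j$ evaluated on $\cF^\perp$. Define the basic $(2n-2)$-form
\begin{equation}
W=\sum_{j>k}(-\cG)^{j-k-1}\,Q_j^\perp\,.
\label{W}
\end{equation}
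By (\ref{descent}),
$Q_j^\perp=Q_j+\theta\,dQ_{j+1}=Q_j+\cG\,Q_{j+1}-d(\theta\,Q_{j+1})$. The sum therefore telescopes:
\begin{equation}
W=Q_{k+1}-d\Big[\theta\sum_{j>k}(-\cG)^{j-k-1}Q_{j+1}\Big]\,.
\end{equation}
Together with (\ref{closed}) this shows that $\Psi-W$ is a closed form on the orbit space.

\subsection{The horizon contribution}

On $\cH$ equation (\ref{moment}) gives $Dm=0$. The kernel and image of $\nabla K$, which are the tangent and
normal bundles of $\cH$, are therefore parallel along $\cH$. Choose a local orthonormal normal frame
$e_0,e_1$ and let $\Xi$ be the boost generator, which exchanges $e_0$ and $e_1$. On the normal bundle
$\nabla K=\kappa\,\Xi$, and the connection is $\alpha\,\Xi$ for some one-form $\alpha$.

The normal exponential map labels nearby exterior points by
$r(\sinh\chi\,e_0+\cosh\chi\,e_1)$, and in these coordinates $K=\kappa\,\partial_\chi$. Near $\cH$ we choose
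\begin{equation}
\theta=\frac{d\chi+\alpha}{\kappa}\,,\qquad \cG=\frac{d\alpha}{\kappa}\,.
\label{thetaH}
\end{equation}
This is independent of the frame. It can be joined to any choice of $\theta$ further out by a
partition of unity. Pulled back to $\cH$,
\begin{equation}
\cF+\lambda m=\big(F^a,\;R_{\cH}\oplus\kappa(\cG+\lambda)\,\Xi\big)\,,
\label{block}
\end{equation}
where $R_\cH$ is the intrinsic curvature.

Basic forms on a surface $r=\text{const}$ may be evaluated at $\chi=0$ on vectors annihilated by
$\theta$. As $r\to0$ these become tangent vectors of $\cH$, so $Q_j^\perp$ tends to the pull-back of
$Q_j$. In the same limit $\Psi\to0$, because $K=O(r)$ and $N$ is bounded. This is the
boundary condition used in \cite{SK,LMS}.

To express the horizon value of $W$ by exterior data we use the hatted connection
$(A,\Gamma)-\theta m$ of \cite{JLY2}.\footnote{Its relation to equivariant cohomology was noted in
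\cite{HLR}.} By (\ref{moment}) its curvature is $\hat\cF=\cF^\perp-\cG\,m$. Hence $\hat F^a$ and
$\tr\hat R^{2l}$ are closed basic forms. At the horizon they reduce to $F^a$ and $\tr R_\cH^{2l}$.
Define
\begin{equation}
Q_T(\lambda)=\sum_j\lambda^jQ_{T,j}
=Q\Big[F^a\to\hat F^a,\;\;\tr R^{2l}\to\tr\hat R^{2l}+2(2\pi T)^{2l}(\lambda+\cG)^{2l}\Big]
\label{QT}
\end{equation}
and $W_T=\sum_{j>k}(-\cG)^{j-k-1}Q_{T,j}$. The form $W_T$ is closed and basic. By (\ref{block}) it
has the same horizon limit as $W$. Thus $\Psi-W+W_T$ is closed, and its pull-back vanishes at the horizon.

Stokes' theorem now gives our main result. \emph{Let $N$ be a stationary, regular current of type
$Q$. For every closed surface $S$ that together with the horizon bounds a compact region of the
orbit space,}
\begin{equation}
\boxed{\;\Phi(S)=\int_S(W-W_T)=\sum_{j>k}\int_S(-\cG)^{j-k-1}\big(Q_j^\perp-Q_{T,j}\big)\;}
\label{main}
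\end{equation}
The sum is finite. The region enclosed by $S$ enters only through $T$ and the normalisation of
$\mu^a$. The proof also applies in Euclidean signature, with the boost replaced by a rotation. There
the thermal circle may be fibred non-trivially over $S$.

For $k=0$ one can use $Q(\hat\cF)=Q_T(-\cG)$ to write $W-W_T=[Q(\cF^\perp)-Q_T(0)]/\cG$. This is the
current obtained from the thermal anomaly polynomial of \cite{JLY3}, and (\ref{QT}) is the
replacement rule of that paper.

There is also a local version, which does not require compactness. Let the orbit space be
$(z_h,\infty)\times\Sigma$. Integrating the closure condition along $z$ gives, on each surface of
constant $z$,
\begin{equation}
\Psi=W-W_T+d_\Sigma M\,,\qquad M=\int_{z_h}^z\iota_{\partial_z}(\Psi-W+W_T)\,dz\,.
\label{local}
\end{equation}
All dependence on the dynamics sits in the magnetisation $M$. The anomaly equation implies nothing
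more than this. Indeed, adding $d\eta$ to $\Psi$, with $\eta$ any basic form supported away from
the horizon, produces another stationary regular solution of (\ref{type}).

\section{Chiral Magnetic and Vortical Effects in 3+1 dimensions to all orders}

\subsection{Evaluation of the fluxes}

Consider a black hole whose far region has the form
\begin{equation}
ds^2=-(dt+a)^2+ds^2_\Sigma+dz^2\,,\qquad da=-2\Omega\,\vol_\Sigma\,,\qquad F^a=B^a\,\vol_\Sigma\,,
\label{far}
\end{equation}
with $K=\partial_t$. Here $a$ is a one-form on the surface $\Sigma$. The vorticity $\Omega$, the
magnetic fields $B^a$ and the Ricci scalar $R_\Sigma$ may vary over $\Sigma$, while the $\mu^a$ are
constant. The near region is arbitrary. One example is
\begin{equation}
ds^2=-f(z)(dt+a)^2+ds^2_\Sigma+\frac{dz^2}{f(z)}\,,\qquad A^a=\mu^a(z)(dt+a)+A^a_\Sigma\,,
\label{example}
\end{equation}
with $f(z_h)=\mu^a(z_h)=0$ and $f'(z_h)=4\pi T$, and with $f=1$ and constant $\mu^a$ at large $z$.

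In the far region take $\theta=e^0=dt+a$ and an orthonormal coframe $e^1,e^2$ on $\Sigma$. The
non-zero spin connection components are
\begin{equation}
\omega^1{}_2=(\omega_\Sigma)^1{}_2-\Omega\,e^0\,,\qquad
\omega^0{}_1=-\Omega\,e^2\,,\qquad \omega^0{}_2=\Omega\,e^1\,.
\end{equation}
The only non-zero components of $\nabla K$ are $m^2{}_1=-m^1{}_2=\Omega$, and
$(R^1{}_2)^\perp=(\frac12R_\Sigma+3\Omega^2)\vol_\Sigma$. Therefore
\begin{equation}
\cG=-2\Omega\,\vol_\Sigma\,,\quad \hat F^a=(B^a+2\Omega\mu^a)\vol_\Sigma\,,\quad
\tr m^2=-2\Omega^2\,,\quad \tr(mR^\perp)=\Omega(R_\Sigma+6\Omega^2)\vol_\Sigma\,.
\label{data}
\end{equation}

For the charge current, (\ref{P4}), (\ref{W}) and (\ref{QT}) give
\begin{equation}
W=\frac{d_{abc}}{8\pi^2}\big(2\mu^bF^c-\cG\mu^b\mu^c\big)
+\frac{b_a}{192\pi^2}\big(2\tr(mR^\perp)-\cG\tr m^2\big)\,,\qquad
W_T=\frac{b_aT^2}{24}\,\cG\,.
\end{equation}
For $N_K$ they give $W_T=b_aT^2\hat F^a/24$ and
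\begin{equation}
W=\frac{d_{abc}}{24\pi^2}\big(3\mu^a\mu^bF^c-\cG\mu^a\mu^b\mu^c\big)
+\frac{b_a}{192\pi^2}\Big[F^a\tr m^2+\mu^a\big(2\tr(mR^\perp)-\cG\tr m^2\big)\Big]\,.
\end{equation}
The far region is a product with the $z$ line, so $\cA^{z\mu}=0$ there. The energy current
$J_E^\nu=-T^{\nu\mu}K_\mu$ then satisfies $J_E^z=\mu^aJ_a^z-N_K^z$. Inserting (\ref{data}) we find
\begin{align}
J^z_a&\simeq\frac{d_{abc}\mu^b}{4\pi^2}B^c
+\Big(\frac{d_{abc}\mu^b\mu^c}{4\pi^2}+\frac{b_aT^2}{12}\Big)\Omega
+b_a\Big(\frac{\Omega^3}{24\pi^2}+\frac{\Omega R_\Sigma}{96\pi^2}\Big)\,,
\label{exactJ}\\
J^z_E&\simeq\Big(\frac{d_{abc}\mu^b\mu^c}{8\pi^2}+\frac{b_aT^2}{24}+\frac{b_a\Omega^2}{96\pi^2}\Big)B^a
+\Big(\frac{d_{abc}\mu^a\mu^b\mu^c}{6\pi^2}+\frac{b_a\mu^aT^2}{6}\Big)\Omega\,.
\label{exactE}
\end{align}
Here $\simeq$ means equality up to the divergence on $\Sigma$ shown in (\ref{local}). For closed
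$\Sigma$ the integrals of the two sides agree exactly. The corrections to (\ref{oldJ}) and
(\ref{oldE}) thus consist of three terms, all proportional to $b_a$. The fluxes contain no higher
powers of $\Omega/T$ or $B/T^2$ and no non-perturbative terms.

\subsection{Uniform rotation and the direction of the current}

Take (\ref{example}) with $\Sigma=\mathbb R^2$, constant $B^a$ and $a=-\Omega\rho^2d\phi$ with constant
$\Omega$. We may use $\theta=dt+a$ everywhere, since it has the form (\ref{thetaH}) with
$\chi=\kappa t$ and $\alpha=\kappa a$. A translation of the plane changes $a$ and $A^a_\Sigma$ by exact
forms, which a shift of $t$ and a gauge transformation undo. The background is therefore
homogeneous and isotropic in the plane.

In a state with this symmetry $M$ is an invariant one-form on the plane, so it vanishes. Then
(\ref{exactJ}) and (\ref{exactE}) hold at every point. More generally, suppose only that the
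components of the currents along the plane are bounded. Then $M$ is bounded at fixed $z$, and the
average of $d_\Sigma M$ over a disc of radius $L$ is $O(1/L)$. The formulas hold for the averaged
currents, even in states that break translations.

The rotating metric of \cite{SK,LMS} is
\begin{equation}
ds^2=-f\,\frac{(dt-\Omega\rho^2d\phi)^2}{1-\Omega^2\rho^2}+\frac{dz^2}{f}+d\rho^2
+\frac{\rho^2(d\phi-\Omega dt)^2}{1-\Omega^2\rho^2}\,.
\end{equation}
In terms of the co-rotating angle $\phi-\Omega t$ it coincides with (\ref{example}) to first order in
$\Omega$. It therefore has a translation symmetry at that order. The undetermined component
$J^\rho=\rho\,g(z)$ of \cite{LMS} breaks this symmetry and is unbounded, so either condition above
excludes it.

At second order the two metrics differ by centrifugal terms, which single out an axis. The current
on that axis then involves $M$. This explains the ambiguity at order $\Omega^3$ found in \cite{SK}.
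It also shows that there is no conflict with the on-axis term $\Omega^3/48\pi^2$ of free fermions in
rigid rotation \cite{Vilenkin}.

For real $\Omega$ the planar metric has closed timelike curves at $\rho>1/|\Omega|$. The field theory
on it is to be understood order by order in $\Omega$, or at finite imaginary $\Omega$ in Euclidean
signature. No such issue arises for closed $\Sigma$ and a globally defined $a$ of norm less than one.
In that case $\int_\Sigma\Omega=0$, but the three new terms generally survive integration.

\subsection{A check with free fermions}

Let $\Sigma$ be a round sphere of area $\pi$, so that $R_\Sigma=8$. Continue to Euclidean time with
$\Omega=-i\ell$ and $1/T=2\pi\ell$. A surface of constant $z$ in (\ref{far}) is then a Berger sphere
with fibres of length $2\pi\ell$. Its spin structure is periodic along the fibres, so the
fermion without gauge field corresponds to $B=0$ and $\mu=i\pi T$. For $d=b=1$, equation
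(\ref{exactJ}) gives
\begin{equation}
\frac{\Phi}{T}=2\pi^2\ell\,(-i\ell)\Big[-\frac{1}{24\pi^2\ell^2}-\frac{\ell^2}{24\pi^2}
+\frac{1}{12\pi^2}\Big]=\frac{i}{12}\,(1-\ell^2)^2\,.
\label{berger}
\end{equation}

Now regard $z$ as Euclidean time. Up to a factor $i$, the left-hand side is the fermion number on the
Berger sphere. In the ground state this equals $-\eta/2$, with $\eta$ the spectral asymmetry of the
Dirac operator. Hitchin \cite{Hitchin} found from the spectrum that $\eta=-\frac16(1-\ell^2)^2$ for
$0<\ell<4$, with an overall sign set by the orientation. This agrees with (\ref{berger}). The three
powers of $\ell$ test the linear, the $\Omega R_\Sigma$ and the $\Omega^3$ terms
separately.\footnote{Eta invariants were used to constrain the $T^2$ coefficient in \cite{GS}. The
combination of $\Omega R_\Sigma$ and $\Omega^3$ also appears in the circle reduction of the
gravitational Chern--Simons term \cite{GIJP}.}

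\section{Rotating black holes via Anomaly}

\subsection{Angular momentum flux}

Earlier derivations of the angular momentum flux apply two-dimensional anomalies to the partial
waves of a free field \cite{IUW}. Here we use the anomaly of the full theory.

We work in Lorentzian signature and dimension $2n$. Let $C$ be a compact spacelike hypersurface with
boundary $S-\cH$. Let $X=(\xi,\mu_X)$ be a $K$-invariant symmetry whose flow preserves $C$. Expand
$P(\cF+\lambda m+\sigma m_X)=\sum\lambda^i\sigma^jP_{ij}$. Equivariant closure at order
$\lambda\sigma$ gives $dP_{11}=-\iota_KP_{01}-\iota_\xi P_{10}$. As in (\ref{closed}), the flux form of
$N_X$ obeys $d\Psi_X=-\iota_KP_{01}$. Hence
\begin{equation}
d(\Psi_X-P_{11})=\iota_\xi P_{10}\,.
\end{equation}
The right-hand side vanishes on $C$, because $P_{10}$ is a $2n$-form and $\xi$ is tangent to $C$.

At $\cH$ choose $e_0$ normal to $C$ and $e_1$ tangent to it. This frame is global and
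$\xi$-invariant. So $\alpha$ is a global invariant one-form, and $\nabla\xi=(\iota_\xi\alpha)\,\Xi$
on the normal bundle. With $d_\sigma=d+\sigma\iota_\xi$, the normal block of
$\cF+\lambda m+\sigma m_X$ is $(d_\sigma\alpha+\lambda\kappa)\,\Xi$. The invariant polynomials of the
other blocks are $d_\sigma$-closed.

Since $P$ is even in the normal block, every term linear in $\lambda$ contains a factor
$d_\sigma\alpha$ and is $d_\sigma$-exact. Its top-degree part on $\cH$ is then $d$-exact, so
$\int_\cH P_{11}=0$. In $P_{20}$ the only term without a factor $d\alpha$ is
$2\kappa^2\,\partial P/\partial(\tr R^2)$. Stokes' theorem and (\ref{closed}) now give
\begin{equation}
\Phi_X=\int_SP_{11}\,,\qquad
\Phi_K=\int_SP_{20}-\frac{\pi c}{12}T^2\,,\qquad
c=96\pi\int_\cH\frac{\partial P}{\partial(\tr R^2)}\,.
\label{rot}
\end{equation}

Suppose that the far region is a cylinder $\mathbb R^{1,1}\times\Sigma$ with a magnetic field on
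$\Sigma$, and that $K=\partial_t+\Omega_H\partial_\phi$.\footnote{A cylinder allows $K$ to stay
timelike. In an asymptotically flat rotating geometry one does not expect a state that is regular
everywhere \cite{KW}. Equation (\ref{rot}) then applies to any $S$ within the region of regularity.}
There $m=m_Y$, with $Y=(\Omega_H\partial_\phi,\mu_K)$. So $I=\int_SP_{20}$ is a quadratic function of
$Y$, and $\Phi_X$ is its derivative in the direction $X$. The function $I$ is the equivariant
integral of $P$ over $\Sigma$, familiar from the dimensional reduction of anomalies (see e.g.\
\cite{OT}). The flux of the energy associated with $\partial_t$ is
\begin{equation}
\Phi_E=\Phi_Y-\Phi_K=I+\frac{\pi c}{12}T^2\,.
\end{equation}

In $3+1$ dimensions let $\Sigma$ be any axisymmetric sphere with $\int_\Sigma F^a=2\pi p^a$. Then
$c=b_ap^a$. We normalise the angular momentum by $\mu^a_{\partial_\phi}=\mp p^a/2$ at the north and
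south poles, and define constants $\bar\mu^a$ by
$\mu^a_K=\bar\mu^a+\Omega_H\mu^a_{\partial_\phi}$. At both poles $\tr m^2=-2\Omega_H^2$. Integrating
$dP_{30}=-\Omega_H\iota_{\partial_\phi}P_{20}$ along a meridian gives
\begin{equation}
I=\frac{2\pi}{\Omega_H}\Big[\frac{d_{abc}\mu^a_K\mu^b_K\mu^c_K}{24\pi^2}
-\frac{b_a\mu_K^a\Omega_H^2}{96\pi^2}\Big]_{\rm north}^{\rm south}
=\frac{d_{abc}\bar\mu^a\bar\mu^bp^c}{4\pi}+\frac{d_{abc}p^ap^bp^c-b_ap^a}{48\pi}\,\Omega_H^2\,.
\end{equation}
The fluxes of charge, angular momentum and energy are therefore
\begin{equation}
\Phi_a=\frac{d_{abc}\bar\mu^bp^c}{2\pi}\,,\qquad
\Phi_L=\frac{d_{abc}p^ap^bp^c-b_ap^a}{24\pi}\,\Omega_H\,,\qquad
\Phi_E=I+\frac{\pi}{12}\,b_ap^a\,T^2\,.
\label{KN}
\end{equation}
They are exact in $\Omega_H$ and $p^a$. For $\Omega_H=0$ they reduce to the monopole fluxes of
\cite{LMS}.

As a check take a free fermion on a round sphere, with $p>0$. Its lowest Landau level consists of $p$ chiral channels
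forming a multiplet of spin $(p-1)/2$ \cite{MMP}. The channel with angular momentum $j_3$ has chemical
potential $\nu=\bar\mu+j_3\Omega_H$. It carries a charge flux $\nu/2\pi$ and an energy flux
$\nu^2/4\pi+\pi T^2/12$. Summing with $\sum j_3^2=(p^3-p)/12$ reproduces (\ref{KN}).

\subsection{Two horizons}

Suppose that in $3+1$ dimensions $K$ has two compact bifurcation surfaces $\cH_1$ and $\cH_2$, which
together bound a compact oriented hypersurface. Let $\mu^a$ vanish on $\cH_1$ and equal $\Delta\mu^a$ on
$\cH_2$. If a stationary state is regular along this hypersurface and at both ends, then
(\ref{closed}) requires $\int_{\cH_1}Q_{k+1}=\int_{\cH_2}Q_{k+1}$.

On a bifurcation surface $\tr(mR)=2\kappa\,d\alpha$ is exact. The integral is thus
$d_{abc}\mu^bp^c/2\pi$ for the charge current, and
$d_{abc}\mu^a\mu^bp^c/4\pi+b_ap^a\kappa^2/48\pi$ for $N_K$. It follows that
\begin{equation}
d_{abc}\,\Delta\mu^b\,p^c=0\,,\qquad b_ap^a\,(\kappa_1^2-\kappa_2^2)=0\,.
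\end{equation}
For example, the inner and outer surface gravities of a non-extremal Reissner--Nordstr\"om black hole
differ. If its magnetic charges satisfy $b_ap^a\neq0$, no stationary state is regular from the outer to the inner
bifurcation sphere. Kay and Wald proved an obstruction of this kind for a linear scalar field on
Schwarzschild--de Sitter space \cite{KW}. The anomaly provides one for interacting theories.

\section{Zilch-type currents via Anomaly}

\subsection{The anomaly}

Consider a free right-handed fermion of unit charge. Its anomaly polynomial is $2\pi$ times the part
of degree $n+1$ of $\mathcal I(\cF)=\hat A(R)\,e^{F/2\pi}$, where $\hat A=1+\tr R^2/192\pi^2+\dots$.
Let $h=i\mathcal L_K$ be the generator of the symmetry $K$ on spinors, including its gauge part. Far from the
horizon its eigenvalues are $E-\mu$, with $E$ the energy. Since $h$ commutes with the Dirac operator
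$\slashed D$, the currents
\begin{equation}
J^\mu_{(k)}=\bar\psi\gamma^\mu h^k\psi\,,\qquad
\mathcal J^\mu(s)=\sum_{k\ge0}\frac{(-s)^k}{k!}J^\mu_{(k)}
\end{equation}
are classically conserved on any stationary background. We normalise them by $J_{(0)}=J$. They are
curved-space relatives of the fermionic zilches of \cite{AM}, where a connection to gravitational
anomalies was anticipated. Two-dimensional analogues were used to derive the Hawking spectrum in
\cite{IMU}.

The anomaly is a local polynomial in the background, so we compute it in Euclidean signature, with
$\slashed D=\gamma^\mu\nabla_\mu$ and $\slashed D^2\geq0$. We work order by order in $s$. The
covariantly regulated current is proportional to
$\tr\langle x|\gamma^\mu P_+\slashed D^{-1}e^{-\tau\slashed D^2-sh}|x\rangle$, where
$P_+=(1+\gamma_*)/2$. For any operator $\mathcal O$ with a smooth kernel,
\begin{equation}
\nabla_\mu\tr\langle x|\gamma^\mu\mathcal O|x\rangle
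=\tr\langle x|\slashed D\,\mathcal O-\mathcal O\slashed D|x\rangle\,.
\label{kernel}
\end{equation}
The divergence of the regulated current is therefore proportional to
$\tr\langle x|\gamma_*e^{-\tau\slashed D^2-sh}|x\rangle$.

We now use Bismut's local equivariant index theorem (\cite{Bismut}; see also section 8.3 of
\cite{BGV}). Set $\slashed D_u=\slashed D+u\,c_0\,s\slashed K/\tau$. The theorem states that, for a
suitable numerical constant $c_0$, the density
$\tr\langle x|\gamma_*e^{-\tau\slashed D_1^2-sh}|x\rangle$ has a limit as $\tau\to0$. The limit is
the $2n$-form part of the index density $\mathcal I$, evaluated on the equivariant curvature
$\cF+\text{const}\cdot s\,m$.

To pass from $u=0$ to $u=1$, note that $\slashed D_u$ commutes with $h$ and anticommutes with
$\gamma_*$. Duhamel's formula gives
\begin{equation}
\partial_ue^{-\tau\slashed D_u^2-sh}=\slashed D_u\mathcal V+\mathcal V\slashed D_u\,,\qquad
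\mathcal V=-\tau\int_0^1dv\;e^{-v\tau\slashed D_u^2}\,(\partial_u\slashed D_u)\,
e^{-(1-v)\tau\slashed D_u^2-sh}\,.
\end{equation}
Equation (\ref{kernel}) also holds for $\slashed D_u$, because the added matrix drops out of the trace.
Taking $\mathcal O=\gamma_*\mathcal V$ shows that the densities at $u=0$ and $u=1$ differ by the
divergence of $\int_0^1du\,\tr\langle x|\gamma^\mu\gamma_*\mathcal V|x\rangle$.

At each order in $s$ this vector has a small-$\tau$ expansion whose coefficients are covariant
polynomials in $K$, $m$, the curvatures and their derivatives. We include it as a counterterm and
define the renormalised current by the finite part. Then
\begin{equation}
\big(\nabla\cdot\mathcal J(s)\big)\,\vol=-\,\mathcal I(\cF+2\pi s\,m)\Big|_{2n\text{-form}}\,.
\label{tower}
\end{equation}
The overall factor is fixed by the ordinary anomaly at $s=0$. The factor $2\pi$ is fixed by a pure
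gauge symmetry, for which $h=-\mu$ and $\mathcal J(s)=e^{s\mu}J$.

\subsection{The fluxes}

By (\ref{tower}), the current $(-1)^kJ_{(k)}/k!$ is of type $Q$, where $Q$ is $(2\pi)^k$ times the part
of $\mathcal I$ of degree $n+k$. The operator $h$ and the counterterms are smooth at $\cH$. All these
currents are therefore regular in a stationary state whose two-point function has the standard
Hadamard form across $\cH$, and (\ref{main}) applies.

We evaluate it on (\ref{far}). The replacement (\ref{QT}) turns $\mathcal I$ into
\begin{equation}
\hat A(\hat R)\,e^{\hat F/2\pi}\,w\Big(\frac{\lambda+\cG}{2\pi}\Big)\,,\qquad
w(s)=\frac{\pi sT}{\sin\pi sT}=\sum_jw_js^j\,.
\end{equation}
In the part of degree $k+2$, only the terms $w_{k+1}\hat F(\lambda+\cG)^{k+1}$ and
$w_{k+2}(\lambda+\cG)^{k+2}$ reach order $\lambda^{k+1}$. They give
\begin{equation}
W_T^{(k)}=\frac{w_{k+1}\hat F+(k+1)w_{k+2}\,\cG}{4\pi^2}\,,\qquad
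\sum_ks^kW_T^{(k)}=\frac{\hat F+\cG\,\partial_s}{4\pi^2}\;\frac{w(s)-1}{s}\,.
\end{equation}
The terms of $W$ that come from $e^{F/2\pi}$ alone are
\begin{equation}
\frac{\vol_\Sigma}{4\pi^2}\Big[\frac{B\mu^{k+1}}{(k+1)!}+\frac{2\Omega\mu^{k+2}}{(k+2)!}\Big]
=\frac{\vol_\Sigma}{4\pi^2}\int_0^\mu dE\,\frac{(\mu-E)^k}{k!}\,(B+2\Omega E)\,.
\end{equation}
We insert (\ref{data}) and use the standard integral
\begin{equation}
\int_{-\infty}^\infty d\omega\,e^{-s\omega}\Big[\frac1{e^{\omega/T}+1}-\Theta(-\omega)\Big]
=\frac{1-w(s)}{s}\,,\qquad |s|<1/T\,,
\end{equation}
with $\omega=E-\mu$. The result, for every $k\geq0$, is
\begin{equation}
J^z_{(k)}\simeq\int_{-\infty}^\infty\frac{dE}{4\pi^2}\,(E-\mu)^k\,(B+2\Omega E)
\Big[\frac1{e^{(E-\mu)/T}+1}-\Theta(-E)\Big]+\Delta_k\,.
\label{zilch}
\end{equation}
Here $\Delta_k$ is the polynomial contributed to (\ref{W}) by $\hat A-1$. It is independent of $T$,
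and each of its terms contains a factor $B\Omega^2$, $\Omega R_\Sigma$ or $\Omega^3$. For instance, at
$\mu=0$ the thermal parts of $J^z_{(2)}$ and $J^z_{(3)}$ are $7\pi^2T^4\Omega/120$ and
$7\pi^2T^4B/240$.

A different choice of local counterterms changes only the $T$-independent terms. The temperature
dependence of (\ref{zilch}) is thus unambiguous and exact in $B$ and $\Omega$. We did not assume a
thermal distribution: its moments follow from (\ref{tower}) and regularity at the horizon. The
resemblance between Sommerfeld integrals and the $\hat A$ genus, observed across different dimensions
in \cite{LS,SK}, is realised here within a single four-dimensional theory.

\section{Summary and Discussion}

We have shown that integrating the anomaly from a regular horizon determines the total flux exactly,
on any stationary background and in any even dimension. Equation (\ref{local}) also shows what the
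method leaves open, namely a magnetisation current. In $3+1$ dimensions this completes the CME and CVE
to (\ref{exactJ}) and (\ref{exactE}) and gives the fluxes (\ref{KN}) of a rotating magnetic black hole.
For $P=0$ all the charge and heat fluxes vanish. The result can therefore be read as an anomalous counterpart of the
Bloch theorems for charge and energy currents \cite{Yamamoto,KS}, with regularity at the horizon in
the role of thermal equilibrium.

The existence of a stationary regular state is an assumption, as it is in \cite{SK,LMS}. Section 4.2
shows that it can fail. States of Unruh type, which are regular only on the future horizon, are
not covered. For them $\Psi$ need not vanish at the horizon, and the flux contains an integration
constant that depends on greybody factors. The argument also needs gauge-invariant local currents and
external gauge fields. It therefore makes no prediction for gravitinos, which violate the
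replacement rule \cite{Loga}, or for anomalies involving dynamical gauge fields.

Our treatment of higher currents is limited to the Noether currents of $h^k$ for free fermions. The
symmetrised zilch tensors of \cite{AM} distribute their indices differently, and their vortical
coefficients need not equal those in (\ref{zilch}). It would be interesting to find the analogue of
(\ref{tower}) for the photon zilch.

\end{document}
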